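\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand\Sh{\mathcal{S}_h}
\newcommand\Err{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\one{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Uniform Sobolev bounds and sharp convergence for DNLS]{Uniform Sobolev bounds and sharp long-time convergence for the discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the error between the defocusing nonlinear Schr\"odinger equation on $\R^d$ and its discretization on $h\Z^d$, for every odd power from the mass-critical to the energy-critical one. For data in a ball of $H^\delta$ and $1\leq t\leq h^{-2}$, the largest error in $H^s$ is comparable to $(h^2t)^{\min((\delta-s)/4,1)}$. The discrete Sobolev norms are bounded uniformly in $t$ and $h$, except possibly in the two mass-critical cases, where they grow at most like $t^{1/6}$ whatever their order. For the cubic equation on the line, we prove that the error is polynomial in time in the defocusing case, and that it is not in the focusing case, even for small data.
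\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-time behavior, as $h\to0$, of the lattice equation
\begin{equation}\label{DNLS}\tag{DNLS}
i\partial_tu+\Delta_hu=\lambda F(u),\qquad F(u)=|u|^{p-1}u,
\end{equation}
posed on $h\Z^d$. Here $0<h\leq1$, $\lambda=\pm1$, $p\geq3$ is an odd integer, and
\[ \Delta_hu(x)=h^{-2}\sum_{j=1}^d\big(u(x+he_j)-2u(x)+u(x-he_j)\big). \]
Its continuum limit is the equation on $\R^d$
\begin{equation}\label{NLS}\tag{NLS}
i\partial_t\psi+\Delta\psi=\lambda F(\psi).
\end{equation}

Weak convergence is due to Kirkpatrick, Lenzmann and Staffilani \cite{KLS}. Hong and Yang \cite{HY} obtained strong convergence in $L^2$, with an error exponential in time, and Ignat and Zuazua \cite{IZ} studied rates for modified schemes on bounded time intervals. Higher norms require bounds on $\|u(t)\|_{H^m(h\Z^d)}$ that are uniform in $h$. Bernier \cite{Bernier} proved the bound $t^{(m-1)/2}$ for $(d,p)=(1,3)$, and Chauleur \cite{Chauleur} the bound $t^{2(m-1)+\eps}$ for all defocusing equations with $d\leq2$, leaving $d\geq3$ open. He deduced an $H^s$ error estimate of the form
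\begin{equation}\label{old}
h^{\frac{\delta-s}2-\frac d4}\exp\big(Bt^{2(p-1)(\lceil\delta\rceil-1)+1+\eps}\big)
\end{equation}
for data in $H^\alpha$ with $\alpha>\lceil\delta\rceil+d/2$.

For the cubic equation on the circle, Choi \cite{Choi} recently obtained the optimal power of $h$ with a constant polynomial in time, for defocusing data and for small focusing data. He also showed that this fails for large focusing data. His proof uses Birkhoff coordinates, which belong to the periodic integrable setting. On $\R^d$, scattering theory was used by Carles and Su \cite{CS} to bound the error of a time discretization uniformly in time. A difficulty specific to the lattice is that free waves only decay like $t^{-d/3}$ \cite{SK}.

Let $s_c=\frac d2-\frac2{p-1}$. We work with two sets of parameters:
\begin{align}
&\lambda=1\quad\text{and}\quad 0\leq s_c\leq1,\label{A}\tag{A}\\
&\lambda=\pm1\quad\text{and}\quad(d,p)=(1,3).\label{B}\tag{B}
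\end{align}
Condition \eqref{A} allows $p\geq5$ if $d=1$, $p\geq3$ if $d=2$, $p=3,5$ if $d=3$, and $p=3$ if $d=4$. Together, \eqref{A} and \eqref{B} contain all the parameters of \cite{Chauleur}, and every defocusing equation which is not energy-supercritical.

Section \ref{sec:results} contains the statements. Section \ref{sec:disp} proves a multilinear estimate on long time intervals. Under \eqref{A}, we bound the Sobolev norms in Section \ref{sec:growth} and the error in Section \ref{sec:conv}. Case \eqref{B} is treated in Section \ref{sec:cubic}. The results quoted from the literature are stated in Appendix \ref{app}.

\section{Functional setting and main results}\label{sec:results}

\subsection{Discrete spaces}
We write $\|g\|_{L^r_h}^r=h^d\sum_{x\in h\Z^d}|g(x)|^r$. The Shannon interpolation $\Sh g$ of $g\in L^2_h$ is the function of $L^2(\R^d)$ which equals $g$ on the lattice and whose spectrum (Fourier support) lies in $[-\pi/h,\pi/h]^d$. We set $\|g\|_{H^s_h}=\|\Sh g\|_{H^s}$. This is equivalent, uniformly in $h$, to the norm defined by powers of $1-\Delta_h$. The restriction to the lattice is denoted by $\Pi_h$. Both on $h\Z^d$ and on $\R^d$,
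\[ \Delta_h=-\omega(D),\qquad\omega(\xi)=\frac4{h^2}\sum_{j=1}^d\sin^2\frac{h\xi_j}2,\qquad0\leq|\xi|^2-\omega(\xi)\leq\frac{h^2|\xi|^4}{12}. \]
Under \eqref{A} or \eqref{B}, conservation of mass and energy bounds $\|u(t)\|_{H^1_h}$ in terms of $\|u(0)\|_{H^1_h}$, uniformly in $t$ and $h$. By time reversal we only consider $t\geq0$.

\subsection{Main results}
Under \eqref{A}, let
\[ \beta=\max\Big(\frac1{p-1}-\frac d6,0\Big)=\begin{cases}1/12&\text{if }(d,p)=(1,5),\\1/6&\text{if }(d,p)=(2,3),\\0&\text{otherwise.}\end{cases} \]
Thus $\beta>0$ exactly when $s_c=0$. Set $T_h(m)=\infty$ if $\beta=0$, and $T_h(m)=h^{-2-(m-1)/\beta}$ otherwise.

\begin{theorem}\label{th1}
Assume \eqref{A}, and let $m\geq1$ and $R>0$ be real numbers. There is $C=C(d,p,m,R)$ such that every solution of \eqref{DNLS} with $\|u(0)\|_{H^m_h}\leq R$ satisfies
\[ \|u(t)\|_{H^m_h}\leq C\quad\text{for }t\leq T_h(m),\qquad\|u(t)\|_{H^m_h}\leq C\langle t\rangle^\beta\quad\text{for all }t. \]
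\end{theorem}

For $\delta>d/2$, $0\leq s\leq\delta$ and $R>0$, define
\[ \Err(h,t)=\sup_{\|\psi_0\|_{H^\delta}\leq R}\|\Sh u(t)-\psi(t)\|_{H^s},\qquad\theta=\min\Big(\frac{\delta-s}4,1\Big), \]
where $\psi$ solves \eqref{NLS} with datum $\psi_0$ and $u$ solves \eqref{DNLS} with datum $\Pi_h\psi_0$.

\begin{theorem}\label{th2}
Assume \eqref{A}, $\delta>d/2$ and $\delta\geq1$. There are $c,C>0$, depending only on $d,p,s,\delta,R$, such that for $1\leq t\leq T_h(\delta)$,
\[ c\min(1,h^2\langle t\rangle)^\theta\leq\Err(h,t)\leq C\min(1,h^2\langle t\rangle)^\theta. \]
The upper bound also holds for $0\leq t\leq1$.
\end{theorem}

\begin{theorem}\label{th3}
Assume \eqref{B} and $\delta\in\N^*$. There are $A=A(\delta)$ and $c,C>0$ depending on $s,\delta,R$ such that $\Err(h,1)\geq ch^{2\theta}$ and, for all $t\geq0$,
\[ \Err(h,t)\leq Ch^{2\theta}\langle t\rangle^A\quad\text{if }\lambda=1,\qquad\Err(h,t)\leq Ch^{2\theta}e^{Ct}\quad\text{if }\lambda=-1. \]
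If $\lambda=-1$, then $\sup_{h,t}h^{-\gamma}\langle t\rangle^{-A'}\Err(h,t)=\infty$ for all $\gamma,A',R>0$.
\end{theorem}

A few remarks are in order.
\begin{itemize}
\item Theorem \ref{th1} replaces the exponent $2(m-1)+\eps$ of \cite{Chauleur} by $\beta$, and settles the three-dimensional case raised there. When $\beta=0$ and $h$ is small in terms of $R$, the proof also gives scattering of large lattice solutions in $H^m_h$ if $m>s_c$.
\item Theorem \ref{th2} is sharp in $h$ and $t$ simultaneously. Since $T_h(\delta)\geq h^{-2}$, it covers the whole time range on which the approximation is valid. Compared with \eqref{old}, there is no exponential factor, no loss $h^{-d/4}$ and no loss of derivatives. The lower bounds also show that the power of $h$ in \eqref{old} has to be capped at $2$.
\item Theorem \ref{th3} is the counterpart on the line of the dichotomy of \cite{Choi}, with the difference that small focusing data are no longer an exception. Its main ingredient is Proposition \ref{lin}, a polynomial bound for the linearized flow around any $H^1$ solution of the defocusing cubic equation.
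\item We do not know whether the Sobolev norms are uniformly bounded when $s_c=0$. Under \eqref{B} we do not improve the growth bound of \cite{Bernier}, and we make no claim that $A$ is optimal.
\end{itemize}

Implicit constants never depend on $h$ or on the time interval.

\section{Shannon interpolation and dispersive estimates}\label{sec:disp}

\subsection{Sampling}

\begin{lemma}\label{sampling}
If $\delta>d/2$ and $0\leq s\leq\delta$, then $\|\Sh\Pi_hf-f\|_{H^s}\lesssim h^{\delta-s}\|f\|_{H^\delta}$.
\end{lemma}
\begin{proof}
Frequencies outside $[-\pi/h,\pi/h]^d$ contribute $O(h^{\delta-s}\|f\|_{H^\delta})$. Inside this cube $\langle\xi\rangle^s\lesssim h^{-s}$, and by Poisson summation the Fourier transform of the difference is $\sum_{k\neq0}\widehat f(\xi+2\pi k/h)$. We conclude by Cauchy--Schwarz, since $\sum_{k\neq0}\langle\xi+2\pi k/h\rangle^{-2\delta}\lesssim h^{2\delta}$.
\end{proof}

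We call a function \emph{low} if its spectrum lies in $\{\max_j|h\xi_j|\leq1/p\}$, and we identify a low function on the lattice with its interpolation. A product of $p$ low functions has no aliasing, and $\|v\|_{L^r_h}\lesssim\|v\|_{L^r}$ for low $v$. Fix an even function $\chi\in C_c^\infty((-1/p,1/p)^d)$ equal to $1$ near $0$, and let
\[ u^\flat=\chi(hD)u,\qquad u^\sharp=u-u^\flat. \]

\subsection{Linear estimates}
Until the end of Section \ref{sec:conv} we assume \eqref{A}, and we fix $m\geq1$ with $m>s_c$. On a time interval $I$, let
\[ \|u\|_{X^s}=\|u\|_{L^\infty H^s_h}+\|(i\partial_t+\Delta_h)u\|_{L^1H^s_h}. \]
By Duhamel's formula and Minkowski's inequality, linear and bilinear space-time estimates for free waves extend to these spaces. We use the exponents
\[ q_0=\frac{2(d+2)}d,\quad q_1=\frac{(d+2)(p-1)}2,\quad a=\frac{2(d+2)(p-1)}{d+4},\quad b=(d+2)(p-1), \]
and the set $\mathcal N=\{\xi:|\sin h\xi_j|\leq\sin1\text{ for all }j\}$.

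\begin{lemma}\label{linear}
Let $v$ be low and $\eps>0$.
\begin{enumerate}
\item If $u$ has spectrum in $\mathcal N$, then $\|u\|_{L^{q_0}L^{q_0}_h}\lesssim\|u\|_{X^0}$. If $a'>2$, $2\leq b'<\infty$ and $s=\frac d2-\frac2{a'}-\frac d{b'}\geq0$, then $\|v\|_{L^{a'}L^{b'}}\lesssim\|v\|_{X^s}$.
\item If $p-1\leq r<\infty$ and $|I|\leq T_h(m)$, then $\|v\|_{L^rL^\infty}\lesssim h^{-\eps}\|v\|_{X^{d/2-2/r}}$.
\item If $2\leq k\leq p$ and $r_k=\frac{k(p-1)}{k-1}$, then
$\|u\|_{L^{r_k}L^{2k}_h}\lesssim\big(h^{-s_c}(|I|/h^2)^\beta\big)^{\frac{k-1}k}\|u\|_{X^0}$,
where $(|I|/h^2)^0=1$.
\item If $u$ has spectrum outside $\mathcal N$, then $\|uv\|_{L^2L^2_h}\lesssim h^{\frac12-\eps}\|u\|_{X^0}\|v\|_{X^{(d-1)/2}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\mathcal N$ we have $|\partial_j^2\omega|\geq2\cos1$. By van der Corput's lemma in each variable, the kernel of $e^{it\Delta_h}$, restricted in frequency to $\mathcal N$ or to a cube contained in $\mathcal N$, is $O(|t|^{-d/2})$. The $TT^*$ argument and Sobolev's inequality give (1).

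For low frequencies of size at most $N$, with $N\geq1$, the kernel is $O(\min(N^d,|t|^{-d/2}))$. The $L^{r/2}_t$ norm of this bound is $O(N^{d-4/r})$, up to a logarithm when $rd=4$. In that case $s_c=0$, so $T_h(m)$ is a power of $h$. Now $TT^*$, Young's inequality and a sum over dyadic $N\lesssim1/h$ give (2).

By scaling, (3) reduces to $h=1$. It then follows from \eqref{SK}, combined with the inclusions between the spaces $\ell^r$ if $\beta=0$, and with H\"older's inequality in time if $\beta>0$.

For (4) we follow Bourgain \cite{Bourgain}. Take free waves $u$ and $v$, with frequencies $\xi$ and $\xi'$ such that, say, $|\sin h\xi_1|>\sin1$ and $|\xi'|\lesssim N$. For fixed $\xi_2',\dots,\xi_d'$, the map
\[ (\xi,\xi_1')\mapsto\big(\xi+\xi'\bmod2\pi/h,\ \omega(\xi)+\omega(\xi')\big) \]
has bounded multiplicity, and its Jacobian is $2h^{-1}|\sin h\xi_1-\sin h\xi_1'|\gtrsim1/h$. Plancherel's theorem and Cauchy--Schwarz in the frozen variables give the constant $h^{1/2}N^{(d-1)/2}$. We sum over dyadic $N$.
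\end{proof}

\subsection{A multilinear estimate}

\begin{proposition}\label{multi}
There is $\gamma>0$ such that, with $\|u\|_Y=\|u^\flat\|_{L^aL^b}+h^\gamma\|u\|_{X^m}$, we have for $|I|\leq T_h(m)$ and $0\leq s\leq m$
\begin{align}
\|u_1\cdots u_p\|_{L^1L^2_h}&\lesssim\|u_1\|_{X^0}\prod_{k\geq2}\|u_k\|_Y,\label{m0}\\
\|u_1\cdots u_p\|_{L^1H^s_h}&\lesssim\sum_j\|u_j\|_{X^s}\prod_{k\neq j}\|u_k\|_Y.\label{ms}
\end{align}
Any factor on the left may be conjugated. Moreover $\|u\|_Y\lesssim\|u\|_{X^m}$.
\end{proposition}
\begin{proof}
The last assertion follows from Lemma \ref{linear}(1), as $\frac d2-\frac2a-\frac db=s_c$. For \eqref{m0}, write $u_k=u_k^\flat+u_k^\sharp$ for $k\geq2$, and consider first $u_1u_2^\flat\cdots u_p^\flat$. We place the part of $u_1$ with spectrum in $\mathcal N$ in $L^{q_0}L^{q_0}_h$, and use
\begin{equation}\label{holder}
\frac1{q_0}+\frac{p-1}a=1,\qquad\frac1{q_0}+\frac{p-1}b=\frac12.
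\end{equation}
It remains to bound every other term by $h^c\|u_1\|_{X^0}\prod_{k\geq2}\|u_k\|_{X^m}$ for some $c>0$, and to take $\gamma=c/(p-1)$.

For the rest of $u_1$, we apply Lemma \ref{linear}(4) to its product with $u_2^\flat$, and Lemma \ref{linear}(2) with $r=2(p-2)$ to the other factors. Up to an arbitrarily small loss, this yields $h$ to the power
\[ \frac12-\Big(\frac{d-1}2-m\Big)_+-(p-2)\Big(\frac d2-\frac1{p-2}-m\Big)_+. \]
This number is $\frac12$ if $s_c<1$. It is $\frac12-3(\frac76-m)_+$ for $(d,p)=(3,5)$ and $\frac12-(\frac32-m)_+$ for $(4,3)$, and it is positive in both cases because $m>1$.

Consider now a term with $k-1\geq1$ factors $u_j^\sharp$. We apply Lemma \ref{linear}(3) to them and to $u_1$, and Lemma \ref{linear}(2) with $r=p-1$ to the $p-k$ low factors. Since $\|u^\sharp\|_{X^0}\lesssim h^m\|u\|_{X^m}$, we gain $h^{-\eps}\big(h^{m-s_c}(|I|/h^2)^\beta\big)^{k-1}$. The inner quantity is $h^{m-s_c}$ if $\beta=0$, and at most $h^{1-4\beta}\leq h^{1/3}$ otherwise. This proves \eqref{m0}.

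For \eqref{ms}, we estimate $u_1^\flat\cdots u_p^\flat$ on $\R^d$ by the fractional Leibniz rule and \eqref{holder}. The remainder is $\sum_ju_1^\flat\cdots u_{j-1}^\flat u_j^\sharp u_{j+1}\cdots u_p$. We use $\|\cdot\|_{H^s_h}\lesssim h^{-s}\|\cdot\|_{L^2_h}$, then \eqref{m0} with $u_j^\sharp$ as first factor, and finally $h^{-s}\|u_j^\sharp\|_{X^0}\lesssim\|u_j\|_{X^s}$.
\end{proof}

Let $X^s_0$ be the analogue of $X^s$ on $\R^d$, with $\Delta$ in place of $\Delta_h$. By \eqref{holder}, the Leibniz rule and Strichartz estimates, \eqref{m0} and \eqref{ms} hold on $\R^d$ and on any interval, with $X_0^s$ and $L^aL^b$ in place of $X^s$ and $Y$.

\section{Bounds on discrete Sobolev norms}\label{sec:growth}

We prove the following stronger form of Theorem \ref{th1}.

\begin{proposition}\label{global}
There are $h_0,C>0$, depending on $d,p,m,R$, such that $\|u\|_{X^m([0,T_h(m)))}\leq C$ for every solution of \eqref{DNLS} with $h\leq h_0$ and $\|u(0)\|_{H^m_h}\leq R$.
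\end{proposition}

A comparison with one solution of \eqref{NLS} cannot go beyond the time $h^{-2}$. We show instead that each concentration of $u$, wherever it occurs, is described by some solution of \eqref{NLS}, and that distinct concentrations come from orthogonal parts of the datum. The extraction of concentrating pieces follows the ideas of \cite{Bourgain,BV}.

\subsection{Reduction to a space-time bound}

\begin{lemma}\label{persist}
Suppose that $\|u(0)\|_{H^m_h}\leq R$, $T\leq T_h(m)$ and $\|u^\flat\|_{L^{q_1}([0,T]\times\R^d)}\leq B$. If $h$ is small in terms of $B$ and $R$, then $\|u\|_{X^m([0,T])}\leq C(B,R)$.
\end{lemma}
\begin{proof}
The pairs $(q_1,q_1)$ and $(a,b)$ have the same scaling and $2<a<q_1$. Interpolating with a pair $(a',b')$ of that scaling, with $a'$ slightly below $a$, we get $\|u^\flat\|_{L^aL^b}\lesssim\|u^\flat\|_{L^{q_1}}^\vartheta\|u\|_{X^1}^{1-\vartheta}$ for some $\vartheta>0$. Cut $[0,T]$ into at most $1+(B/\eta)^{q_1}$ intervals on which $\|u^\flat\|_{L^{q_1}}\leq\eta$. On such an interval, starting at $t_0$, \eqref{ms} gives for $s=1$ and $s=m$
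\[ \|u\|_{X^s}\leq\|u(t_0)\|_{H^s_h}+C\big(\eta^\vartheta\|u\|_{X^1}^{1-\vartheta}+h^\gamma\|u\|_{X^m}\big)^{p-1}\|u\|_{X^s}. \]
We have $\|u(t_0)\|_{H^1_h}\leq C(R)$. Choose $\eta$ small in terms of $R$, and then $h$ small. A continuity argument gives $\|u\|_{X^s}\leq2\|u(t_0)\|_{H^s_h}$ on each interval in turn.
\end{proof}

The same proof and \eqref{scat} show that, for $\delta\geq1$ with $\delta>d/2$, solutions of \eqref{NLS} satisfy
\begin{equation}\label{psi}
\|\psi\|_{X^\delta_0(\R)}\leq C(\|\psi_0\|_{H^\delta}).
\end{equation}

Consider now a sequence $h_n\to0$, solutions $u_n$ with $\|u_n(0)\|_{H^m_{h_n}}\leq R$, and finite times $T_n\leq T_{h_n}(m)$ such that
\begin{equation}\label{levelB}
\|u_n^\flat\|_{L^{q_1}([0,T_n]\times\R^d)}=B.
\end{equation}
It suffices to prove that $B\leq B_0(R)$. Indeed, for small $h$ this norm can then never reach the value $B_0(R)+1$, and Lemma \ref{persist} gives Proposition \ref{global}.

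We pass to subsequences freely. Extend $u_n$ by the free flow outside $[0,T_n]$, and let $v_n=u_n^\flat$. By Lemma \ref{persist}, $v_n$ is bounded in $X^m(\R)$ by $C(B,R)$. By conservation it is bounded in $L^\infty H^1$ by $C(R)$. Applying \eqref{m0} with $u_n^\sharp$ as first factor, we get
\begin{equation}\label{vn}
(i\partial_t+\Delta_{h_n})v_n=\one_{[0,T_n]}\chi(h_nD)F(v_n)+o(1)\quad\text{in }L^1L^2.
\end{equation}

\subsection{Limits in moving frames}
A \emph{frame} $G$ is a sequence $(t_n,x_n,\xi_n,\ell_n)$ with $\xi_n$ bounded and $\ell_n$ bounded below by a positive number. If $s_c>0$ we require $\xi_n=0$ and $\ell_n=1$. It acts on functions by
\[ G_nv(t,x)=\ell_n^{d/2}e^{-i(\xi_n\cdot x'-\omega(\xi_n)t')}v(t',x'),\quad t'=t_n+\ell_n^2t,\quad x'=x_n+\ell_nx+\ell_n^2t\nabla\omega(\xi_n). \]
Let $\sigma=0$ if $s_c=0$, and $\sigma=1$ otherwise. Then $G_n$ preserves the norms of $L^{q_0}$, $L^{q_1}$ and $L^\infty H^\sigma$. It leaves the nonlinearity of the equation unchanged, and it replaces $\omega$ by
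\[ \omega_n(\eta)=\ell_n^2\big(\omega(\xi_n+\eta/\ell_n)-\omega(\xi_n)-\nabla\omega(\xi_n)\cdot\eta/\ell_n\big), \]
which tends to $|\eta|^2$ in $C^\infty_{\rm loc}$. If $f\in L^2$ has compact spectrum, then
\begin{equation}\label{freeconv}
e^{-it\omega_n(D)}f\to e^{it\Delta}f\quad\text{in }L^{q_0}\cap L^{q_1}(\R^{1+d}).
\end{equation}
Indeed, for smooth $\widehat f$ this follows by dominated convergence in $t$, from the convergence in $L^2$ at each time and the uniform bound $O(\langle t\rangle^{-d/2})$ in $L^\infty$. The general case follows by density and Lemma \ref{linear}(1).

\begin{lemma}\label{frame}
Let $G$ be a frame, and write $G_n(e^{it\Delta_{h_n}}v_n(0))=e^{-it\omega_n(D)}\phi_n$. Along a subsequence, $\phi_n\rightharpoonup\phi$ in $H^\sigma$ and $G_nv_n\to\Psi$ almost everywhere, with
\[ \|\Psi\|_{L^{q_1}(\R^{1+d})}\leq C(R)\|\phi\|_{H^\sigma}. \]
The constant does not depend on $B$.
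\end{lemma}
\begin{proof}
The functions $V_n=G_nv_n$ are bounded in $L^\infty L^2$, and $(i\partial_t-\omega_n(D))V_n$ is bounded in $L^1L^2$. Hence their parts with $\max_j|\eta_j|\leq M$ are precompact in $L^2_{\rm loc}(\R^{1+d})$. On the spectrum of $V_n$, the function $\partial_j\omega_n$ is comparable to $\eta_j$. The change of variable $\eta_j\mapsto\omega_n(\eta)$ and Plancherel's theorem in time show that the part with $|\eta_j|>M$ is $O(M^{-1/2})$ in $L^2_{\rm loc}$. So we may assume that $V_n\to\Psi$ in $L^2_{\rm loc}$ and almost everywhere.

Since $V_n$ is bounded in $L^{q_0}\cap L^{q_1}$, the sequence $F(V_n)$ is bounded in $L^{q_0'}(\R^{1+d})$, and it converges weakly there to $F(\Psi)$. Test the Duhamel formula for \eqref{vn} against a function with compact spectrum. By \eqref{freeconv}, which is global in time, we can pass to the limit and obtain
\begin{equation}\label{limit}
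\Psi(t)=e^{it\Delta}\phi-i\int_{-\infty}^te^{i(t-\tau)\Delta}\one_J(\tau)F(\Psi(\tau))\,\dd\tau.
\end{equation}
Here $J$, possibly empty or unbounded, is the limit of the intervals $\ell_n^{-2}([0,T_n]-t_n)$.

We have $\Psi\in L^{q_0}\cap L^{q_1}$ and $\|\Psi\|_{L^\infty H^\sigma}\leq C(R)$. Solutions of \eqref{NLS} are unique in this class, by Strichartz estimates and
\[ \|F(f)-F(g)\|_{L^{q_0'}}\lesssim(\|f\|_{L^{q_1}}+\|g\|_{L^{q_1}})^{p-1}\|f-g\|_{L^{q_0}}. \]
Thus \eqref{scat} applies on $J$. As $\Psi$ is a free wave outside $J$, we get $\|\Psi\|_{L^{q_1}}\leq C(R)$. Finally, cut $\R$ into $C(R)$ intervals on which this norm is small. Applying Strichartz estimates in $H^\sigma$ to \eqref{limit} on each of them gives the result.
\end{proof}

Two frames $G$ and $\tilde G$ are \emph{equivalent} if
\[ |\log(\ell_n/\tilde\ell_n)|+\ell_n|\xi_n-\tilde\xi_n|+\ell_n^{-2}|t_n-\tilde t_n|+\ell_n^{-1}|\tilde x_n-x_n-(\tilde t_n-t_n)\nabla\omega(\xi_n)| \]
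is bounded, and \emph{orthogonal} if it tends to infinity. For equivalent frames, the affine changes of coordinates from one to the other are bounded. For orthogonal frames and $\widehat f,\widehat g\in C_c^\infty$, the free waves $G_n^{-1}e^{-it\omega_n(D)}f$ and $\tilde G_n^{-1}e^{-it\tilde\omega_n(D)}g$ are asymptotically orthogonal in $H^\sigma$. To see this, write their scalar product in Fourier variables. According to the first of the four terms which diverges, use H\"older's inequality, disjointness of supports, stationary phase or integration by parts. By Bessel's inequality, the weak limits attached to pairwise orthogonal frames therefore satisfy
\begin{equation}\label{bessel}
\sum_j\|\phi^j\|_{H^\sigma}^2\leq\limsup_n\|v_n(0)\|_{H^\sigma}^2\lesssim R^2.
\end{equation}

\begin{lemma}\label{cover}
Along a subsequence, there are finitely many pairwise orthogonal frames $G^j$, a bounded compactly supported function $H\geq0$, and functions $r_n\geq0$, such that
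\[ |v_n|\leq\max_j|(G_n^j)^{-1}H|+r_n,\qquad\limsup_n\|r_n\|_{L^{q_1}}\leq1. \]
\end{lemma}
\begin{proof}
Truncating the spectrum of $v_n$ to $[-N,N]^d$ costs $O(N^{s_c-m})$ in $L^{q_1}$. Next, cut $\R$ into $K$ intervals on each of which $(i\partial_t+\Delta_{h_n})v_n$ is $O(1/K)$ in $L^1H^m$. Replacing $v_n$ by a free wave on each interval costs $O(K^{1/q_1-1})$ in total. We fix $N$ and $K$ large. It remains to approximate, within a given $\eps$ in $L^{q_1}$, free waves $z_n=e^{it\Delta_{h_n}}f_n$ with $f_n$ bounded in $L^2$ and with spectrum in $[-N,N]^d$.

If $\|z_n\|_{L^{q_1}}>\eps$, there are a cube $Q_n$ and a point $(t_n,x_n)$ such that
\begin{equation}\label{bubble}
|Q_n|^{-1/2}|\one_{Q_n}(D)z_n(t_n,x_n)|\geq c>0.
\end{equation}
If $s_c>0$, this holds with $Q_n=[-N,N]^d$, by interpolation between $L^{q_0}$ and $L^\infty$. If $s_c=0$, it follows from \eqref{refined}, with $c$ independent of $N$. In that case $Q_n$ meets the spectrum of $f_n$ and has side $O(N)$, by \eqref{bubble} and Cauchy--Schwarz.

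Inequality \eqref{bubble} says that $f_n$ has a component of size $\gtrsim c$ along the unit vector whose Fourier transform is proportional to $\one_{Q_n}e^{i(t_n\omega(\xi)-x_n\cdot\xi)}$. We subtract this component and repeat. Each step lowers $\|f_n\|_{L^2}^2$ by a fixed amount. So the process stops after boundedly many steps, and all the cubes stay in a bounded set.

To each component we attach the frame with origin $(t_n,x_n)$. When $s_c=0$, we take for $\xi_n$ the center of $Q_n$ and for $1/\ell_n$ its side. In this frame, the evolution of the component is a bounded multiple of $e^{-it\omega_n(D)}f$, where $\widehat f$ is the indicator function of a fixed cube. By \eqref{freeconv}, it is dominated by a fixed bounded compactly supported function, up to an arbitrarily small error in $L^{q_1}$. Along a subsequence, any two of these finitely many frames are equivalent or orthogonal. We keep one frame in each class and take $H$ large enough.
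\end{proof}

\subsection{Proof of Proposition \ref{global} and Theorem \ref{th1}}
By \eqref{levelB} and Lemma \ref{cover},
\[ B\leq1+\limsup_n\Big(\sum_j\int_{\R^{1+d}}\min(|G^j_nv_n|,H)^{q_1}\Big)^{1/q_1}. \]
Dominated convergence, Lemma \ref{frame} and \eqref{bessel} give
\[ B\leq1+C(R)\Big(\sum_j\|\phi^j\|_{H^\sigma}^{q_1}\Big)^{1/q_1}\leq B_0(R), \]
since $q_1\geq2$. This proves Proposition \ref{global}.

The conservation laws give $\|u(t)\|_{H^m_h}\leq C(R)h^{1-m}$ for all $t$. This proves Theorem \ref{th1} when $m=1$ or $h>h_0$. It also covers $t\geq T_h(m)$, because then $h^{1-m}\leq t^\beta$. The remaining case is Proposition \ref{global}.\qed

\section{Sharp convergence in Sobolev spaces}\label{sec:conv}

We prove Theorem \ref{th2}, using the previous sections with $m=\delta$. By Lemma \ref{sampling}, $\|u(0)\|_{H^\delta_h}\lesssim R$.

\subsection{Upper bound}
Theorem \ref{th1} and \eqref{psi} give $\Err\lesssim1$ for $t\leq T_h(\delta)$. So we may assume that $h^2\langle t\rangle$ is small. Increasing $s$ if necessary, we may also assume $\delta-s\leq4$. We work on $[0,t]$ and set
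\[ N=(h^2\langle t\rangle)^{-1/4},\qquad P_N=\one_{|D|\leq N},\qquad w=P_N\psi. \]
Since $N\leq h^{-1/2}$, the function $w$ is low. It satisfies on the lattice
\[ (i\partial_t+\Delta_h)w=F(w)+r,\qquad r=(\Delta_h-\Delta)w+(P_N-1)F(\psi)+F(\psi)-F(w). \]
As $th^2N^4\leq1$, we have $\|w\|_{X^\delta}\lesssim\|\psi\|_{X_0^\delta}$, and the first term of $r$ is $O(N^{s-\delta})$ in $L^1H^s$. So is the second, by \eqref{psi}. By the continuous versions of \eqref{m0} and \eqref{ms}, $F(\psi)-F(w)$ is $O(N^{-\delta})$ in $L^1L^2$ and $O(1)$ in $L^1H^\delta$. Interpolating, and using Lemma \ref{sampling} for the data, we find that $e=u-w$ satisfies
\[ \|e(0)\|_{H^s_h}+\|r\|_{L^1H^s_h}\lesssim N^{s-\delta}. \]

Write $F(u)-F(w)=Le$, where $Lz$ is a sum of products of $z$ or $\bar z$ with $p-1$ factors among $u,\bar u,w,\bar w$. By Proposition \ref{global}, and since $h$ is small, we can cut $[0,t]$ into $C(R)$ intervals on which $\|u\|_Y+\|w\|_Y\leq\eta$, with $\eta$ small in terms of $R$. On each of them Proposition \ref{multi} gives
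\[ \|Lz\|_{L^1L^2_h}\lesssim\eta^{p-1}\|z\|_{X^0},\qquad\|Lz\|_{L^1H^\delta_h}\leq C(R)\eta^{p-2}\|z\|_{X^\delta}. \]
Hence the propagator of the real-linear equation $(i\partial_t+\Delta_h)z=Lz$, between any two times of $[0,t]$, is bounded by $C(R)$ on $L^2_h$ and on $H^\delta_h$. By interpolation it is bounded on $H^s_h$. Duhamel's formula gives
\begin{equation}\label{ebound}
\|e\|_{L^\infty H^s_h}+\|e\|_{X^0}\lesssim N^{s-\delta}=(h^2\langle t\rangle)^\theta.
\end{equation}
Since $\|\psi-w\|_{L^\infty H^s}\lesssim N^{s-\delta}$, the upper bound follows.

\subsection{Lower bound}\label{sec:lower}
Fix $\phi$ with $\|\phi\|_{L^2}=1$ and $\widehat\phi\in C_c^\infty(\{1<|\xi|<2\})$. For $0<M\leq(h^2t)^{-1/4}$ and a small constant $\alpha$, let
\[ \psi_0(x)=\alpha\langle M\rangle^{-\delta}M^{d/2}\phi(Mx). \]
Then $\|\psi_0\|_{H^\delta}\lesssim\alpha$. Since $t\geq1$ we have $hM\leq1$, so $\Sh\Pi_h\psi_0=\psi_0$. On the spectrum of $\psi_0$, the phase $t(|\xi|^2-\omega(\xi))$ lies between $cth^2M^4$ and $4/3$. Therefore
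\begin{equation}\label{linlow}
\|(e^{it\Delta_h}-e^{it\Delta})\psi_0\|_{L^2}\gtrsim th^2M^4\|\psi_0\|_{L^2}.
\end{equation}
For small $\alpha$ and any $h\leq1$, Proposition \ref{multi} and a continuity argument give $\|u\|_{X^k}+\|\psi\|_{X_0^k}\lesssim\|\psi_0\|_{H^k}$ on $[0,t]$, for $k=0$ and $k=\delta$. So both Duhamel terms are $O(\alpha^{p-1}\|\psi_0\|_{L^2})$ in $L^2$.

Take first $M=(h^2t)^{-1/4}$. Projecting the error on $M\leq|\xi|\leq2M$, we get $\Err\gtrsim\langle M\rangle^{s-\delta}$. This is the claim if $\delta-s\leq4$ or if $h^2t\gtrsim1$.

If $\delta-s>4$ and $h^2t$ is small, take $M=1$. Comparing both $u$ and $\psi$ with $w$, and using \eqref{m0} and \eqref{ebound}, we obtain $\|\Sh F(u)-F(\psi)\|_{L^1L^2}\lesssim\alpha^{p-1}h^2t$. Replacing $\Delta_h$ by $\Delta$ in the Duhamel integral of $F(\psi)$ costs $O(h^2t\|F(\psi)\|_{L^1H^4})=O(\alpha^ph^2t)$. As $p\geq3$, these terms are negligible compared with \eqref{linlow}, which is of size $\alpha h^2t$. Theorem \ref{th2} is proved.\qed

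\section{The cubic equation on the line}\label{sec:cubic}

We now assume \eqref{B}. Implicit constants may depend on $R$.

\subsection{The linearized defocusing flow}

\begin{proposition}\label{lin}
Let $\lambda=1$ and let $\psi$ solve \eqref{NLS} with $\|\psi(0)\|_{H^1}\leq R$. The propagator of
\[ i\partial_tz+\partial_x^2z=2|\psi|^2z+\psi^2\bar z \]
satisfies $\|S(t,\tau)\|_{L^2\to L^2}\leq C(R)\langle t-\tau\rangle^{11}$.
\end{proposition}

We build an approximate fundamental solution from squared eigenfunctions, as in Kaup's completeness relation \cite{Kaup}. Without decay assumptions, these eigenfunctions can be very large. However, the fundamental solution has two representations, and at each value of the spectral parameter one of them is polynomially bounded. We show that switching between them has a polynomial cost.

\begin{proof}
By approximation we may assume that $\psi$ is a Schwartz solution. We work on $[0,T]$ with $T\geq10$. Let $q=\psi/\sqrt2$ and
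\[ \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\quad\mathsf U=-i\zeta\sigma_3+Q,\quad\mathsf V=2\zeta\mathsf U+i\sigma_3(Q_x-Q^2). \]
Equation \eqref{NLS} is the compatibility condition of the system $\varphi_x=\mathsf U\varphi$, $\varphi_t=\mathsf V\varphi$. Let $\cT=\cT(X,Y,\zeta)$ be its transfer matrix from $Y=(\tau,y)$ to $X=(t,x)$. It has determinant $1$ and is entire in $\zeta$. It grows at most exponentially in horizontal strips, because the Hermitian part of $\mathsf V$ is $O(\langle\zeta\rangle)$ there.

We study the complexified linearized equation, for off-diagonal matrices $Z$,
\begin{equation}\label{Z}
Z_t=i\sigma_3Z_{xx}+\mathcal VZ,\qquad\mathcal VZ=-i\sigma_3(4|q|^2Z+2QZQ),
\end{equation}
and still call its propagator $S$. If $K$ is traceless and satisfies $K_x=[\mathsf U,K]$ and $K_t=[\mathsf V,K]$, then $[\sigma_3,K]$ solves \eqref{Z}. Indeed, for $K=k\sigma_3+K_o$ with $K_o$ off-diagonal, we have
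\begin{gather*}
k_x\sigma_3=[Q,K_o],\qquad\partial_xK_o=-2i\zeta\sigma_3K_o-2k\sigma_3Q,\\
\partial_tK_o=2\zeta\partial_xK_o-2ikQ_x-2i|q|^2\sigma_3K_o.
\end{gather*}
Differentiating the second identity and eliminating $k$ and $\zeta$ gives \eqref{Z} for $2\sigma_3K_o$.

\medskip\noindent\emph{Step 1: Jost solutions.}
Let $\zeta=\xi+i\kappa$ with $\kappa\neq0$. Let $\varphi^\pm$ be the Jost solutions of the system which decay as $x\to\pm\infty$. They are holomorphic in each half-plane. Every solution of the system satisfies
\[ \partial_x(\varphi^*\sigma_3\varphi)=2\kappa|\varphi|^2,\qquad\partial_t(\varphi^*\sigma_3\varphi)=2\kappa\,\varphi^*(4\xi+2i\sigma_3Q)\varphi. \]
Let $e=\varphi^+/|\varphi^+|$ and $\Phi=\int_x^\infty|\varphi^+|^2=-(\varphi^+)^*\sigma_3\varphi^+/(2\kappa)$. Then
\begin{equation}\label{Phi}
\Phi_t=\mathsf b\,\Phi_x,\quad\mathsf b=4\xi+2e^*i\sigma_3Qe,\qquad2|\kappa|\Phi\leq|\varphi^+|^2\lesssim\langle\kappa\rangle\Phi.
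\end{equation}
The last bound holds because $|\partial_x\log|\varphi^+||\leq|\kappa|+\|q\|_{L^\infty}$. For unit vectors and Hermitian $H$ we have
\begin{equation}\label{angle}
|e^*He-\tilde e^*H\tilde e|\leq2\|H\|\,|\det(e,\tilde e)|.
\end{equation}
By \eqref{Phi}, $|e^*\sigma_3e|\gtrsim|\kappa|/\langle\kappa\rangle$, and the corresponding quantity for $\varphi^-$ has the opposite sign. By \eqref{angle}, the projection $P(X)$ onto $\varphi^+(X)$ along $\varphi^-(X)$ is well defined, and $\|P(X)\|\lesssim\langle\kappa\rangle/|\kappa|$.

Fix an off-diagonal matrix $W$ of norm $1$. The entire function $K=\cT W\cT^{-1}$ is the sum of
\begin{gather*}
K^+=\cT P(Y)W(1-P(Y))\cT^{-1},\qquad K^-=\cT(1-P(Y))WP(Y)\cT^{-1},\\
K^0=\operatorname{tr}(P(Y)W)\,(2P(X)-1).
\end{gather*}
Let $\rho(\zeta)=\Phi(X)/\Phi(Y)$. For $|\kappa|\leq1$, \eqref{Phi} gives
\[ \|\cT P(Y)\|=\|P(Y)\|\frac{|\varphi^+(X)|}{|\varphi^+(Y)|}\lesssim|\kappa|^{-\frac32}\rho^{\frac12},\qquad\|P(Y)\cT^{-1}\|=\|\cT^{-1}P(X)\|\lesssim|\kappa|^{-\frac32}\rho^{-\frac12}. \]
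The matrices $(1-P(Y))\cT^{-1}$ and $\cT(1-P(Y))$ are the adjugates of these two matrices, so they have the same norms. Hence
\begin{equation}\label{Kbounds}
\|K^\pm\|\lesssim|\kappa|^{-3}\rho^{\pm1},\qquad\|K^0\|\lesssim|\kappa|^{-2}\qquad(0<|\kappa|\leq1).
\end{equation}

\medskip\noindent\emph{Step 2: slow variation in $\zeta$.}
Let $\eta=T^{-2}$ and $\zeta_j=j\eta+i\eta$ for $j\in\Z$. We claim that for every nonreal $\tilde\zeta$ with $|\tilde\zeta-j\eta|\leq9\eta$,
\begin{equation}\label{slow}
\rho(\zeta_j)\leq1\ \Rightarrow\ \rho(\tilde\zeta)\lesssim1,\qquad\rho(\zeta_j)\geq1\ \Rightarrow\ \rho(\tilde\zeta)\gtrsim1.
\end{equation}
Quantities with a tilde refer to $\tilde\zeta$, and the others to $\zeta_j$. We have $|\partial_x\det(\varphi^+,\tilde\varphi^+)|\leq10\eta|\varphi^+||\tilde\varphi^+|$. Integrating from $+\infty$ gives $|\det(\varphi^+,\tilde\varphi^+)|\leq10\eta(\Phi\tilde\Phi)^{1/2}$.

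Follow the curve $\dot x=-\mathsf b$ from $Y$ to its point $X'$ at time $t$. Along it $\Phi$ is constant, while \eqref{Phi} and \eqref{angle} give
\[ \Big|\frac{\dd}{\dd t}\log\tilde\Phi\Big|=|\tilde{\mathsf b}-\mathsf b|\frac{|\tilde\varphi^+|^2}{\tilde\Phi}\lesssim\eta+\eta\,\frac{\Phi^{1/2}}{|\varphi^+|}\,\frac{|\tilde\varphi^+|}{\tilde\Phi^{1/2}}\lesssim\eta^{1/2}=\frac1T. \]
Thus $\Phi(X')=\Phi(Y)$ and $\tilde\Phi(X')\simeq\tilde\Phi(Y)$. Both $\Phi$ and $\tilde\Phi$ are strictly decreasing in $x$, which proves \eqref{slow}.

\medskip\noindent\emph{Step 3: a bounded solution.}
For a large $\Lambda$, let
\[ Z_Y(X)=-\frac1{2\pi}\Big(\int_{\R+i\eta}-\int_{\R-i\eta}\Big)e^{-\zeta^2/\Lambda^2}[\sigma_3,K^+]\,\dd\zeta. \]
This is a smooth solution of \eqref{Z} in the variable $X$. We claim that
\begin{equation}\label{Zbound}
\|Z_Y(X)\|\lesssim\Lambda\eta^{-3}=\Lambda T^6\quad\text{for all }X,Y\in[0,T]\times\R.
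\end{equation}
Fix $X$ and $Y$. Call the interval $[j\eta,(j+1)\eta]$ good if $\rho(\zeta_j)\leq1$, and bad otherwise. On the parts of the contour above and below a good interval, $\|K^+\|\lesssim\eta^{-3}$ by \eqref{Kbounds} and \eqref{slow}. For a bad interval we write $K^+=K-K^--K^0$, where the last two terms are $O(\eta^{-3})$.

By Cauchy's theorem, the total contribution of $K$ reduces to integrals over the vertical segments $[\xi-i\eta,\xi+i\eta]$, where $\xi$ separates a good interval from a bad one. Within distance $8\eta$ of such a point, \eqref{slow} gives $\rho\simeq1$, so that $\|K\|\lesssim|\kappa|^{-3}$. The function $\log\|K\|$ is subharmonic, and $\log|\kappa|$ is locally integrable. Averaging over discs of radius $\eta$ gives $\|K\|\lesssim\eta^{-3}$ on the whole segment. Summing against the Gaussian weight proves \eqref{Zbound}.

\medskip\noindent\emph{Step 4: its initial value.}
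Let $g_\Lambda(x)=\pi^{-1/2}\Lambda e^{-\Lambda^2x^2}$. We claim that
\begin{equation}\label{Zinit}
\|Z_Y(\tau,\cdot)-g_\Lambda(\cdot-y)W\|_{L^2}\lesssim\Lambda^{-1/2}.
\end{equation}
Take $t=\tau$ and move the contours to $\kappa=\pm\Lambda$. If $q=0$, then $K^0=0$. Moreover $[\sigma_3,K^+]$ is then $-2e^{2i\zeta(x-y)}$ times the lower triangular part of $W$ on the upper line, and $2e^{-2i\zeta(x-y)}$ times its upper triangular part on the lower line. So in this case $Z_Y(\tau,x)=g_\Lambda(x-y)W$.

In general, on the upper line write $\varphi^+=\varphi^+_2(\mu_+,1)^\top$ and $\varphi^-=\varphi_1^-(1,\mu_-)^\top$. Step 1 gives $|\mu_\pm|<1$. The Riccati equation for $\mu_+$ yields
\[ \mu_+(x)=-\int_x^\infty e^{2i\zeta(x'-x)}(q-\bar q\mu_+^2)(x')\,\dd x',\qquad\frac{\varphi_2^+(x)}{\varphi_2^+(y)}=\exp\Big(i\zeta(x-y)+\int_y^x\bar q\mu_+\Big), \]
and similarly for $\mu_-$. Thus $\|\mu_\pm\|_{L^2\cap L^\infty}+\|q\mu_\pm\|_{L^1}\lesssim1/\Lambda$, and $P=\operatorname{diag}(0,1)+O(|\mu_+|+|\mu_-|)$. The lower line is symmetric.

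It follows that $K^+$ for $x>y$, and $K^-$ for $x<y$, differ from their values at $q=0$ by $O(\Lambda^{-1}e^{-2\Lambda|x-y|})$. Also $\|[\sigma_3,K^0]\|_{L^2_x}\lesssim\Lambda^{-2}$. For $x<y$ we replace $K^+$ by $-K^--K^0$ in the integral, which is allowed since $K$ is entire. The Gaussian weight has mass $O(\Lambda)$, and \eqref{Zinit} follows.

\medskip\noindent\emph{Step 5: conclusion.}
Let $M=\sup_{t,\tau\in[0,T]}\|S(t,\tau)\|_{L^2\to L^2}$, which is finite by Gronwall's lemma. By \eqref{Zbound}, $\mathcal VZ_Y$ is $O(\Lambda T^6)$ in $L^\infty L^2$. Duhamel's formula for the free flow, valid for tempered distributions, shows that $Z_Y$ is the $L^2$ solution of \eqref{Z} with datum $Z_Y(\tau)$, and that $\|Z_Y(t)\|_{L^2}\lesssim\Lambda T^7$. Using \eqref{Zinit} and integrating in $y$, we get
\begin{equation}\label{L1L2}
\|S(t,\tau)(g_\Lambda*E)\|_{L^2}\lesssim(\Lambda T^7+M\Lambda^{-1/2})\|E\|_{L^1}.
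\end{equation}

Let $\|f\|_{L^2}=1$, and let $S_0(t)=e^{it\sigma_3\partial_x^2}$. Then
\[ S(t,\tau)f=S_0(t-\tau)f+\int_\tau^tS(t,t')E(t')\,\dd t',\qquad E(t')=\mathcal V(t')S_0(t'-\tau)f, \]
and $\|E\|_{L^\infty L^1}\lesssim1$. Split $f$ at frequency $\Lambda^{2/3}$. The low part contributes $O(\Lambda^{2/3})$ to $E$ in $L^\infty H^1$. By \eqref{KPV} and Duhamel's formula, $\|q\|_{L^4_xL^\infty_t}\lesssim1$ on unit time intervals. By \eqref{KPV} again, the high part contributes $O(\Lambda^{-1/3})$ to $E$ in $L^2_{t,x}$ on each of them. Hence $\|E-g_\Lambda*E\|_{L^1([0,T];L^2)}\lesssim T\Lambda^{-1/3}$. With \eqref{L1L2}, this gives
\[ M\lesssim1+\Lambda T^8+MT\Lambda^{-1/3}. \]
Taking $\Lambda=CT^3$ with $C$ large, we obtain $M\lesssim T^{11}$.
\end{proof}

\subsection{Error estimates}
Let $T\geq2$. Put $M=T$ if $\lambda=1$ and $M=e^T$ if $\lambda=-1$. Below, the exponent in $M^C$ may change from line to line, and it depends only on $\delta$ when $\lambda=1$. Let $k=\max(\delta-4,0)$ and $U=\Sh u$. By Lemma \ref{sampling}, \eqref{bernier} and \eqref{conserved}, we have $\|U\|_{H^\delta}\lesssim M^C$ and $\|\psi\|_{H^\delta}\lesssim1$ on $[0,T]$.

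The linearized propagator around $\psi$ has norm $O(M^C)$ on $L^2$, by Proposition \ref{lin} if $\lambda=1$ and by Gronwall's lemma if $\lambda=-1$. The same holds on $H^k$ by induction. Indeed, for $1\leq j\leq k$, the derivative $\partial_x^jz$ solves the linearized equation with a source of size $O(\|z\|_{H^{j-1}})$ in $L^2$.

Let $N=h^{-1/2}$, $V=P_NU$ and $\eps=N^{k-\delta}$. Then
\[ (i\partial_t+\partial_x^2)V-\lambda F(V)=(\partial_x^2-\Delta_h)V+\lambda\big(P_N\Sh\Pi_hF(U)-F(V)\big). \]
The right side is $O(M^C\eps)$ in $H^k$, by Lemma \ref{sampling} and the inequality $\|fg\|_{H^k}\lesssim\|f\|_{H^k}\|g\|_{H^\delta}$. The difference $e=V-\psi$ is bounded in $H^1$, and $\|e(0)\|_{H^k}\lesssim\eps$. As long as $\|e\|_{H^k}\leq1$, the terms of $F(\psi+e)$ which are at least quadratic in $e$ are $O(\|e\|_{H^k}^{3/2})$ in $H^k$. For $k=0$ this uses $\|e\|_{L^\infty}^2\leq\|e\|_{L^2}\|e\|_{H^1}$. Therefore
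\[ \|e\|_{L^\infty H^k}\lesssim M^C\big(\eps+\|e\|_{L^\infty H^k}^{3/2}\big). \]
If $\eps M^{3C}$ is small, a continuity argument gives $\|e\|_{L^\infty H^k}\lesssim M^C\eps$. Otherwise this bound, with a larger exponent, follows from the $H^\delta$ bounds. Hence $\|U-\psi\|_{H^k}\lesssim M^Ch^{(\delta-k)/2}$. This gives the upper bounds of Theorem \ref{th3} for $s\leq k$, and interpolation with $H^\delta$ gives them for $s>k$.

For the lower bound, take the data of Section \ref{sec:lower} with $t=1$. The solutions are $O(\alpha)$ in $H^\delta\subset L^\infty$ on $[0,1]$, so the Duhamel terms are $O(\alpha^2\|\psi_0\|_{L^2})$. If $\delta>4$, the upper bound and Lemma \ref{sampling} give $\|\Sh F(u)-F(\psi)\|_{L^2}\lesssim\alpha^2h^2$. With these two bounds, the argument of that section yields $\Err(h,1)\gtrsim h^{2\theta}$.

\subsection{Instability in the focusing case}
As in \cite{Choi}, we combine modulational instability with aliasing. On the line we use a long plateau, which scaling makes small. Let $\lambda=-1$, fix $K>4$, and let $\ell\to\infty$. Take $\phi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$, and let $q$ solve \eqref{NLS} with datum $\phi(x/\ell)$. For large $\ell$,
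\begin{equation}\label{plateau}
\big\|q(t)-(\phi e^{it\phi^2})(\cdot/\ell)\big\|_{L^\infty}\leq1/\ell\qquad\text{for }0\leq t\leq K\log\ell.
\end{equation}
To see this, look for an approximate solution $\big(e^{it\phi^2}\sum_{j\leq J}\ell^{-2j}b_j\big)(t,x/\ell)$ with $b_0=\phi$. For $j\geq1$ we impose $b_j(0)=0$, and $i\partial_tb_j+2\phi^2\Re b_j$ is determined by $b_0,\dots,b_{j-1}$. We integrate first the real part of $b_j$ and then its imaginary part. So the $b_j$ are smooth and compactly supported, and their derivatives grow polynomially in $t$. For $t\leq K\log\ell$ the residual is $O(\ell^{-2J})$ in $H^1$. Gronwall's lemma in $H^1$ loses a factor $\ell^{CK}$ with $C$ independent of $J$, and \eqref{plateau} follows by taking $J$ large.

Let $\eps=\ell^{-K}$ and $h=\eps^{1/(2\delta)}$. Let $f$ be the $L^2$ normalization of $\phi_1(x/\ell)\cos x$, where $\phi_1\in C_c^\infty((-1,1))$ is real and nonzero. Then $\|f''+f\|_{L^2}\lesssim1/\ell$. Let $\tilde q$ be the solution with datum
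\[ \tilde q(0,x)=q(0,x)+\eps f(x)\big(1-e^{2\pi i\ell^2x/h}\big), \]
and set $z=e^{-it}(\tilde q-q)$. Since $\eps\ell^2/h\leq1$, conservation of mass and energy and the Gagliardo--Nirenberg inequality give $\|z_x\|_{L^2}\lesssim\ell^{3/2}$.

Let $t\leq t_*=(K-4)\log\ell$. As long as $\|z\|_{L^\infty}\leq1/\ell$, \eqref{plateau} gives $\frac{\dd}{\dd t}\|z\|_{L^2}\leq(1+C/\ell)\|z\|_{L^2}$, hence $\|z\|_{L^2}\lesssim\eps e^t\leq\ell^{-4}$. This implies $\|z\|_{L^\infty}\lesssim\ell^{-5/4}$, so these bounds hold up to $t_*$. On the support of $f$ we have
\[ iz_t+z_{xx}+z+\bar z=O(|z|/\ell). \]
Thus $y(t)=(\Re+\Im)\int zf\,\dd x$ satisfies $y'=y+O(\eps e^t/\ell)$ and $y(0)=\eps(1+o(1))$. It follows that $\|z(t_*)\|_{L^2}\gtrsim\eps e^{t_*}=\ell^{-4}$.

Now apply the scaling $q\mapsto\ell^{-2}q(\ell^{-4}t,\ell^{-2}x)$ to both solutions. The new data tend to $0$ in $H^\delta$. They coincide on $h\Z$, so they give the same solution of \eqref{DNLS}. By the triangle inequality, $\Err(h,\ell^4t_*)\gtrsim\ell^{-5}$. On the other hand, $h^\gamma\langle\ell^4t_*\rangle^{A'}\lesssim\ell^{5A'-K\gamma/(2\delta)}$. Taking $K$ large completes the proof of Theorem \ref{th3}.\qed

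\appendix
\section{Quoted estimates}\label{app}

\subsection{On the whole space}
Assume \eqref{A}, with $\sigma=0$ if $s_c=0$ and $\sigma=1$ otherwise. Then \eqref{NLS} is globally well posed in $H^\sigma$, and
\begin{equation}\label{scat}
\|\psi_0\|_{H^\sigma}\leq R\quad\Longrightarrow\quad\|\psi\|_{L^{q_1}(\R^{1+d})}\leq C(R).
\end{equation}
See \cite{Dodson} for $s_c=0$, \cite{Nakanishi,CGT,PV,CKSTT1} for $0<s_c<1$, and \cite{CKSTT2,RV} for $s_c=1$.

Let $\Omega$ be real and smooth near $0\in\R^d$, with $\Omega(\xi)=|\xi|^2+O(|\xi|^3)$. By \cite[Proposition 5.4 and Appendix A]{FLS}, which rests on Tao's bilinear restriction theorem, there are $\eps_0>0$ and $\vartheta\in(0,1)$ such that, if $f$ has spectrum in $\{|\xi|\leq\eps_0\}$,
\begin{equation}\label{refined}
\|e^{-it\Omega(D)}f\|_{L^{q_0}(\R^{1+d})}\lesssim\|f\|_{L^2}^{1-\vartheta}\Big(\sup_{Q\text{ cube}}|Q|^{-1/2}\|e^{-it\Omega(D)}\one_Q(D)f\|_{L^\infty(\R^{1+d})}\Big)^\vartheta.
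\end{equation}
We apply this to the symbol of $-\Delta_1$. By scaling, \eqref{refined} then holds for $\omega$, with the same constant, when the spectrum lies in $\{|\xi|\leq\eps_0/h\}$.

In dimension one \cite{KPV},
\begin{equation}\label{KPV}
\||D|^{1/2}e^{it\partial_x^2}f\|_{L^\infty_xL^2_t}\lesssim\|f\|_{L^2},\qquad\|e^{it\partial_x^2}f\|_{L^4_xL^\infty_t}\lesssim\|f\|_{H^{1/4}}.
\end{equation}
Under \eqref{B} and for $k\in\N$, the conservation laws (see for instance \cite{KT}) give
\begin{equation}\label{conserved}
\sup_t\|\psi(t)\|_{H^k}\leq C(k,\|\psi_0\|_{H^k}).
\end{equation}

\subsection{On the lattice}
If $a'>2$, $b'\geq2$ and $\frac3{a'}+\frac d{b'}=\frac d2$, then \cite{SK}
\begin{equation}\label{SK}
\|e^{it\Delta_1}f\|_{L^{a'}(\R;\ell^{b'}(\Z^d))}\lesssim\|f\|_{\ell^2(\Z^d)}.
\end{equation}
Under \eqref{B} and for $k\in\N^*$, solutions of \eqref{DNLS} satisfy \cite[Theorem 1.1]{Bernier}
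\begin{equation}\label{bernier}
\|u(t)\|_{H^k_h}\leq C(k,\|u(0)\|_{H^k_h})\langle t\rangle^{(k-1)/2}.
\end{equation}

\end{document}
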